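\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts,fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{{\sf e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{The least sprawl of a free abelian group}
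\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sprawl of a word metric on $\Z^d$ is the average distance between two points on the unit sphere of its limit norm, sampled by cone measure. Duchin, Leli\`evre, and Mooney conjectured that among all norms on $\R^d$ this average is least for the Euclidean norm. We prove this for $d=3$, for $d=4$, and for all sufficiently large $d$, and we show that ellipsoids are the only minimizers. This determines the infimum of sprawl over the generating sets of $\Z^d$ for all but finitely many $d$. In low dimensions the proof uses optimal transport and the Blaschke--Santal\'o inequality. In high dimensions it uses a local estimate that is uniform in $d$, and it also gives stability.
\end{abstract}

\maketitle

\section{Introduction}

We will find the sharp lower bound for the sprawl of $\Z^d$ for all but finitely many $d$. Sprawl was introduced by Duchin, Leli\`evre, and Mooney \cite{dlm}. If $G$ is a group with a finite symmetric generating set $S$, and $S_n$ is the sphere of radius $n$ in the word metric, then the {\em sprawl} is
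$$E(G,S)=\lim_{n\to\infty}\frac1{n|S_n|^2}\sum_{x,y\in S_n}d(x,y)$$
when the limit exists. Non-elementary hyperbolic groups have the largest possible value, $E=2$, for every generating set. For $\Z^d$ with $d\ge 2$ the value depends on the generators, and the main problem posed in \cite{dlm} is to find its extremes.

\subsection*{The Sprawl Conjecture}

As in \cite{dlm}, a {\em perimeter} is the boundary $L$ of an origin-symmetric convex body $K\subset\R^d$. It is the unit sphere of a norm $\|\cdot\|_L$. Its {\em cone measure} $\mu_L$ is the radial projection of the uniform probability measure on $K$. Put
$$E(L)=\int_{L\times L}\|x-y\|_L\,d\mu_L(x)\,d\mu_L(y).$$
This is invariant under invertible linear maps, and $E(\Z^d,S)=E(L)$ when $K$ is the convex hull of $S$ \cite{dlm-spheres,dlm}. For the round sphere the value is
$$E_d=\frac{2^{d-1}}{\sqrt\pi}\,\frac{\Gamma(d/2)^2}{\Gamma(d-\frac12)},$$
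which increases from $E_3=4/3$ and $E_4=64/(15\pi)$ to the limit $\sqrt2$. The Sprawl Conjecture of \cite{dlm} has two halves: the sphere minimizes $E(L)$, and the cube maximizes it. This paper concerns the first half, for $d\ge3$.

\begin{definition}
The {\em asymmetry} of $L$ is $\cA(L)=\inf |K\triangle\cE|/|K|$, where $|\cdot|$ denotes volume and $\cE$ runs over the centered ellipsoids with $|\cE|=|K|$.
\end{definition}

\begin{theorem}[The sphere minimizes sprawl]\label{main}
There are universal constants $d_0$ and $c>0$ with the following properties. If $d=3$, $d=4$, or $d\ge d_0$, then every perimeter $L\subset\R^d$ satisfies
$$E(L)\ge E_d,$$
with equality exactly when $L$ is an ellipsoid. For $d\ge d_0$, moreover,
$$E(L)\ge E_d+\frac cd\,\cA(L)^2 .$$
\end{theorem}

In these dimensions, then, $E_d$ is the infimum of $E(\Z^d,S)$ and no generating set attains it. For instance, every word metric on $\Z^3$ has sprawl greater than $4/3$, and $4/3$ cannot be improved. We do not compute $d_0$, and we do not settle the dimensions $5\le d<d_0$. There we prove the conjectured inequality for all perimeters whose asymmetry is below a universal constant (Theorem~\ref{local}), and the bound $E(L)\ge E_d-\frac1{3d}$ for all perimeters (Corollary~\ref{alldim}).

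The lower bounds in \cite{dlm} are $E(L)>1/2$ and, by way of the concentration theorem of Arias-de-Reyna, Ball, and Villa \cite{abv}, the asymptotic statement $\inf_L E(L)\to\sqrt2$. To our knowledge the sharp bound was not known in any dimension $d\ge3$. When the two points are drawn from the solid body $K$, the corresponding sharp inequality is a theorem of Gluskin and Milman \cite{gm}, proved by rearrangement. That argument does not apply to cone measure, which is singular. Passing from $K$ to $L$ amounts to differentiating in the radii of both points, and an inequality does not survive differentiation.

Both of our proofs begin by bounding the norm below by a supporting functional, taken at the Euclidean bisector of two directions. This leads to a few rotation-invariant operators, described in \S\ref{harmonics}. In \S\ref{low} we treat $d=3,4$ by coupling cone measure with the round measure, using a transport inequality of Kolesnikov \cite{kol}. In \S\ref{near} we prove a local estimate on a neighborhood of the sphere whose size does not depend on $d$. In \S\ref{high} we use that estimate to show that, outside the neighborhood and for large $d$, the Gluskin--Milman inequality holds with enough room to pay for the passage from $K$ to $L$.

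%%%%%%%%%%%%%%%%
\section{Reducing from pairs of points to spherical harmonics}\label{harmonics}

Throughout, $d\ge3$ and $N=\|\cdot\|_L$. We write $B$ for the Euclidean unit ball and $\sigma$ for the uniform probability measure on $S^{d-1}$. Integrals with no measure indicated, and norms and inner products of functions, are taken with respect to $\sigma$. The space of spherical harmonics of degree $n$ is $\cH_n$, and $\Pi_n$ is the projection onto it; see \cite{groemer} for background. On the sphere, set
$$\rho=1/N,\qquad v=\int\rho^d=|K|/|B|,\qquad g=g_K=\rho^d/v .$$
If $\theta$ has density $g$, then $\rho(\theta)\theta$ has law $\mu_L$. By central symmetry, $E(L)=\EE N(X_1+X_2)$ for independent $X_1,X_2$ with law $\mu_L$. For almost every $\theta$, convexity gives
\begin{equation}\tag{$\star$}\label{support}
N(x)\ge|\ip{\nabla N(\theta)}{x}|\quad\hbox{for all }x\in\R^d,\qquad N(\theta)=\ip{\nabla N(\theta)}{\theta}.
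\end{equation}

\subsection{Bisectors}

Let $\theta_1,\theta_2$ be independent with law $\sigma$, and put
$$\theta_3=\frac{\theta_1+\theta_2}{|\theta_1+\theta_2|},\qquad t=\ip{\theta_1}{\theta_3}=\tfrac12|\theta_1+\theta_2|,\qquad J=\tfrac12\ip{\nabla N(\theta_3)}{\theta_1-\theta_2}.$$
For a function $f$ on the sphere, $f_i$ means $f(\theta_i)$. The point $\theta_3$ also has law $\sigma$, and $2\EE t=E_d$. Halving the angle between $\theta_1$ and $\theta_2$ shows that $(\theta_1,\theta_3)$ has density $2^{d-1}t_+^{d-2}$ with respect to $\sigma\otimes\sigma$. Define self-adjoint operators
$$\cQ f(\theta_1)=\frac2{E_d}\,\EE[f_3\mid\theta_1],\qquad \cT f(\theta_1)=\frac2{E_d}\,\EE[tf_3\mid\theta_1].$$
By the Funk--Hecke formula, the kernel $t_+^q$ acts on $\cH_n$ by a scalar proportional to $1/\bigl(\Gamma(\frac{q-n}2+1)\Gamma(\frac{q+n+d}2)\bigr)$. So the eigenvalues $\lambda_m$ of $\cQ$ in odd degrees and $\tau_n$ of $\cT$ in even degrees are given by
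\begin{equation}\label{eigen}
\lambda_1=1,\quad \lambda_{m+2}=\frac{d-2-m}{2d-2+m}\,\lambda_m;\qquad\qquad
\tau_0=1,\quad \tau_{n+2}=\frac{d-1-n}{2d-1+n}\,\tau_n .
\end{equation}
We need two more operators on even functions. Let $\cT'$ act on $\cH_n$ by $\tau_n'=\frac{n(n+d-2)}{d-1}\tau_n$. Let $\cR$ have kernel $d\cdot r(\ip{\theta_1}{\theta_2})$ and eigenvalues $r_n$, where
$$r(s)=\sqrt2-\tfrac12\bigl(\sqrt{2+2s}+\sqrt{2-2s}\,\bigr).$$
This is a power series in $s^2$ with nonnegative coefficients, with $r(0)=0$ and $r(1)<1/2$. Hence $0\le r(s)\le s^2/2$.

\begin{lemma}[Bisector identities]\label{identities}
For bounded even functions $f$ and $h$,
$$2\EE[tf_1h_3]=E_d\ip{\cT f}{h},\qquad
2\EE[tf_1h_2]=\sqrt2\int f\int h-\frac1d\ip{\cR f}{h},\qquad
2\EE[f_1J]=E_d\ip{\cT'f}{N-1}.$$
\end{lemma}

\begin{proof}
The first identity is the definition of $\cT$. For the second, write $2t=\sqrt{2+2\ip{\theta_1}{\theta_2}}$ and average over $\pm\theta_2$. For the third, let $\nabla_S$ be the spherical gradient. We have $J=\ip{\nabla_SN(\theta_3)}{\theta_1-t\theta_3}$, and the spherical gradient of $t_+^{d-1}$ in $\theta_3$ is $(d-1)t_+^{d-2}(\theta_1-t\theta_3)$. Therefore
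$$2\EE[f_1J]=\frac{E_d}{d-1}\int\ip{\nabla_S\cT f}{\nabla_SN}.$$
The spherical Laplacian acts on $\cH_n$ by $-n(n+d-2)$, which gives the result.
\end{proof}

\subsection{Bounds that are uniform in the dimension}

The next two lemmas will be used in \S\ref{near}.

\begin{lemma}[Eigenvalue bounds]\label{bounds}
For $d\ge4$ and even $n$, the numbers $|\tau_n|,|\tau_n'|,|r_n|$ are at most $2$, and they tend to $0$ as $n\to\infty$ uniformly in $d$. For even $n\ge4$,
$$q_n:=E_d\Bigl(1-2\tau_n-\frac{\tau_n'}d\Bigr)-\Bigl(1+\frac1d\Bigr)r_n\ \ge\ \frac5{12}.$$
\end{lemma}

\begin{proof}
By \eqref{eigen}, $|\tau_n|$ is nonincreasing, $\tau_0'=0$, $\tau_2'=2d/(2d-1)$, and
$$\tau_4=\frac{(d-1)(d-3)}{4d^2-1},\qquad \tau_4'=\frac{4(d+2)(d-3)}{4d^2-1}<1,\qquad 2\tau_4+\frac{\tau_4'}d=\frac{2d^2-4d+2-24/d}{4d^2-1}<\frac12 .$$
For $n\ge4$ we have
$$|\tau'_{n+2}|=\frac{|d-1-n|\,(n+d)}{(2d-1+n)(n+d-2)}\cdot\frac{n+2}{n}\,|\tau_n'|\le\frac{n-1}n\,|\tau_n'|.$$
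Indeed, if $n\le d-1$, the first fraction is at most $(d+1-n)/(2d-1+n)\le1/2$. If $n\ge d$, use $n+d\le2d-1+n$, $n+2\le n+d-2$, and $n+1-d\le n-1$. So $\tau_n'\to0$ uniformly, and $|\tau_n|\le|\tau_n'|$ for $n\ge2$.

The Hilbert--Schmidt norm of $\cR$ satisfies
$$\sum_n r_n^2\dim\cH_n\le\frac{d^2}4\,\EE\ip{\theta_1}{\theta_2}^4=\frac{3d}{4(d+2)}<1 .$$
Since $\dim\cH_n\ge(n+1)^2$, we get $|r_n|\le1/(n+1)$. Finally, $q_n\ge\frac43\cdot\frac12-\frac54\cdot\frac15=\frac5{12}$ for $n\ge4$.
\end{proof}

\begin{lemma}[Small supports]\label{small}
There is a universal function $\eta$, with $\eta(s)\to0$ as $s\to0$, such that the following holds. If $d\ge4$, $\cM$ is one of $\cT,\cT',\cR,\Pi_0+\Pi_2$, and $f$ is even and supported on a set of measure at most $s$, then $\|\cM f\|_2\le\eta(s)\|f\|_2$.
\end{lemma}

\begin{proof}
For Gaussian measure, a polynomial of degree $n$ satisfies $\|P\|_4\le3^{n/2}\|P\|_2$ \cite[Theorem 5.10]{janson}. By polar coordinates, the same holds on the sphere for homogeneous $P$. H\"older's inequality gives $\|\Pi_nf\|_2^2\le s^{1/4}\|f\|_2\|\Pi_nf\|_4$, so $\|\Pi_nf\|_2\le3^{n/2}s^{1/4}\|f\|_2$. Use this in degrees up to a large fixed $n$, and the uniform decay of the eigenvalues in higher degrees.
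\end{proof}

%%%%%%%%%%%%%%%%
\section{Sprawl in dimensions three and four}\label{low}

In this section we attach to each point of $L$ a round direction, and we test the sum of two points of $L$ against the functional at the bisector of their directions. This is effective in low dimensions because $\cQ$ is then close to the projection onto linear functions.

\subsection{Coupling with the round sphere}

The following lemma is a consequence of Kolesnikov's inequality \cite[Theorem 1.2]{kol} for the logarithmic cost of Oliker \cite{oliker}. We include the short proof by duality, which is in the spirit of \cite{fathi,fgsz}. It uses the Blaschke--Santal\'o inequality: $|\Omega|\,|\Omega^\circ|\le|B|^2$ for every symmetric convex body $\Omega$ with polar $\Omega^\circ$ (see \cite{schneider}).

\begin{lemma}[Coupling lemma]\label{coupling}
There is a random pair $(X,\theta)$, with $X$ of law $\mu_L$ and $\theta$ of law $\sigma$, such that $\EE\ip X\theta\ge v^{1/d}$.
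\end{lemma}

\begin{proof}
The cost $-\log\ip x\theta_+$ is lower semicontinuous and bounded below on $L\times S^{d-1}$. By Kantorovich duality \cite[Theorem 1.3]{villani}, the maximum of $\EE\log\ip X\theta_+$ over couplings is attained, and it equals the infimum of $\int a\,d\mu_L+\int b$ over continuous $a,b$ with $a(x)+b(\theta)\ge\log\ip x\theta_+$. We may replace $a$ and $b$ by their even parts, and then $|\ip{e^{-a(x)}x}{e^{-b(\theta)}\theta}|\le1$.

Thus the star body bounded by the points $e^{-b(\theta)}\theta$ lies in the polar of the convex hull of the points $e^{-a(x)}x$. The Blaschke--Santal\'o inequality gives
$$|K|\int e^{-da}\,d\mu_L\cdot|B|\int e^{-db}\le|B|^2 .$$
By Jensen's inequality, $\int a\,d\mu_L+\int b\ge\frac1d\log v$. So an optimal coupling has $\ip X\theta>0$ almost surely and $\EE\log\ip X\theta\ge\frac1d\log v$. Apply Jensen's inequality once more.
\end{proof}

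Take independent copies $(X_1,\theta_1)$ and $(X_2,\theta_2)$ of this pair. By \eqref{support},
\begin{equation}\tag{$\dagger$}\label{transport}
E(L)\ge\EE\ip{\nabla N(\theta_3)}{X_1+X_2}=E_d\,\EE\ip{(\cQ\nabla N)(\theta)}{X},
\end{equation}
where $\cQ$ acts on each coordinate.

To compute $\cQ\nabla N$, let $P_n$ be the homogeneous harmonic polynomial extending $\Pi_nN$, for even $n$. Differentiating $|x|^{1-n}P_n(x)$ gives $\nabla N=\sum_n(G_n^-+G_n^+)$ in $L^2(\sigma)$, where
$$G_n^-=\frac{n+d-1}{2n+d-2}\nabla P_n,\qquad G_n^+=(1-n)\Bigl(P_n\theta-\frac{\nabla P_n}{2n+d-2}\Bigr).$$
The coordinates of $G_n^\pm$ lie in $\cH_{n\pm1}$. These fields are mutually orthogonal. The only case to check is that of $G_n^+$ and $G_{n+2}^-$, where $\int\ip{P_n\theta}{\nabla P_{n+2}}=(n+2)\int P_nP_{n+2}=0$. From $\|\nabla P_n\|_2^2=n(2n+d-2)\|P_n\|_2^2$ we get
\begin{equation}\label{norms}
\|G_n^-\|_2^2=\frac{n(n+d-1)^2}{2n+d-2}\|P_n\|_2^2,\qquad \|G_n^+\|_2^2=\frac{(n-1)^2(n+d-2)}{2n+d-2}\|P_n\|_2^2 .
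\end{equation}

For the rest of this section, replace $K$ by the linear image that minimizes $\int N$ among those of the same volume, and then rescale so that $\int N=1$. (This puts $K^\circ$ in the minimal mean width position of \cite{gia-mil}. The minimum exists because $\int N(A\theta)\,d\sigma(\theta)$ is a norm on matrices $A$.) Minimality gives $\int\ip{\nabla N(\theta)}{H\theta}=0$ for every traceless matrix $H$. Taking $H\theta=\nabla P_2(\theta)$ shows that $P_2=0$. So the degree-one part of $\nabla N$ is $\theta$, and
\begin{equation}\label{zeta}
\cQ\nabla N=\theta+\zeta,\qquad \zeta=\sum_{n\ge4}\bigl(\lambda_{n-1}G_n^-+\lambda_{n+1}G_n^+\bigr).
\end{equation}
By Jensen's inequality $v=\int N^{-d}\ge1$, with equality only if $K=B$.

\subsection{Dimension three}

\begin{theorem}[Sprawl in $\R^3$]\label{three}
Every perimeter $L\subset\R^3$ has $E(L)\ge4/3$, with equality only for ellipsoids.
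\end{theorem}

\begin{proof}
For $d=3$, \eqref{eigen} gives $\lambda_m=0$ for all odd $m\ge3$, so $\zeta=0$. By \eqref{transport} and the coupling lemma, $E(L)\ge\frac43\EE\ip\theta X\ge\frac43v^{1/3}$.
\end{proof}

\subsection{Dimension four}

Here $\zeta$ does not vanish, but it is small enough to be absorbed by the gain in Jensen's inequality.

\begin{theorem}[Sprawl in $\R^4$]\label{four}
Every perimeter $L\subset\R^4$ has $E(L)\ge64/(15\pi)$, with equality only for ellipsoids.
\end{theorem}

\begin{proof}
We first bound $\rho$. For a unit vector $\e$ we have $\int|\ip\theta\e|=\frac4{3\pi}$ and $\int|\ip\theta\e|^3=\frac8{15\pi}$. By \eqref{support},
$$\frac14=\int\ip{\nabla N(\theta)}\e\ip\theta\e\le\frac4{3\pi}N(\e).$$
If $\e$ maximizes $N$ on the sphere, then $N(\theta)\ge N(\e)|\ip\theta\e|$. Since $P_0=1$ and $P_2=0$, it follows that
$$\frac14=\int N(\theta)\ip\theta\e^2\ge\frac8{15\pi}N(\e).$$
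Hence $\frac23<\frac{32}{15\pi}\le\rho\le\frac{16}{3\pi}<1.7$ everywhere. In particular $y=v^{1/4}$ lies in $[1,1.7]$. Put
$$I_1=\int(N-1)^2,\qquad I_2=\int\bigl(\rho^6-\tfrac32\rho^4+\tfrac12\bigr).$$

By \eqref{eigen}, $|\lambda_m|=15/\bigl((m-2)m(m+2)(m+4)\bigr)$ for odd $m\ge3$. By \eqref{norms} and \eqref{zeta}, $\|\zeta\|_2^2=\sum_{n\ge4}\beta_n\|P_n\|_2^2$, where
$$\beta_4=\frac1{10}\Bigl(4+\frac{54}{63^2}\Bigr)<0.42,\qquad \beta_n\le\lambda_{n-1}^2(n+3)^2\le\frac1{49}\quad(n\ge6).$$
So $\|\zeta\|_2^2\le0.42\,I_1$. The coupling lemma and the inequality $v^{3/2}\ge\frac32v-\frac12$ give
$$\EE|X-y\theta|^2\le\EE|X|^2-y^2=\frac1v\Bigl(\int\rho^6-v^{3/2}\Bigr)\le\frac{I_2}{y^4}.$$
Since $\int\ip\zeta\theta=0$, it follows from \eqref{transport} and Cauchy--Schwarz that
\begin{equation}\label{cs}
\frac{E(L)}{E_4}\ge y+\EE\ip{\zeta(\theta)}{X-y\theta}\ge y-\frac{\sqrt{0.42\,I_1I_2}}{y^2}\ge y-\frac{21I_1+2I_2}{20y^2}.
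\end{equation}

Now we use the identity, valid for $N=1/\rho$,
$$5(\rho^4+4N-5)-21(N-1)^2-2\bigl(\rho^6-\tfrac32\rho^4+\tfrac12\bigr)=(N-1)^2\,p(\rho),$$
where
$$p(\rho)=-21+20\rho+14\rho^2+8\rho^3+2\rho^4-4\rho^5-2\rho^6 .$$
By Descartes' rule of signs, $p$ has at most two positive roots. It is negative at $0$ and near $+\infty$, while $p(2/3)>0.6$ and $p(1.7)>4$. So $p>0$ on $[2/3,1.7]$. Integrating the identity gives $21I_1+2I_2\le5(y^4-1)$, and \eqref{cs} becomes
$$\frac{E(L)}{E_4}\ge y-\frac{y^4-1}{4y^2}=1+\frac{(y-1)^2(1+2y-y^2)}{4y^2}.$$
For $1<y\le1.7$ this exceeds $1$, and $y=1$ only if $K=B$.
\end{proof}

%%%%%%%%%%%%%%%%
\section{Sprawl near the sphere}\label{near}

In this section $d\ge4$, and $C$ denotes a universal constant that may change from line to line. We measure distance from the ellipsoids by
$$\eps(K)=\inf_{\cE}\|\sqrt{g_K}-\sqrt{g_\cE}\|_2\le\sqrt2 ,$$
where $\cE$ runs over centered ellipsoids. This is a linear invariant, because $\int\sqrt{g_Kg_\cE}$ is the volume of $\{x:\|x\|_{\partial K}\|x\|_{\partial\cE}\le1\}$ divided by $\sqrt{|K||\cE|}$. For bodies of equal volume, $\|g_K-g_{K'}\|_1=|K\triangle K'|/|K|$. Hence
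\begin{equation}\label{asym}
\eps(K)^2\le\cA(L)\le2\eps(K),\qquad |\eps(K)-\eps(K')|^2\le|K\triangle K'|/|K|\quad\hbox{if }|K|=|K'|.
\end{equation}

\begin{theorem}[Uniform local minimality]\label{local}
There is a universal $\eps_0\in(0,1)$ such that for every $d\ge4$ and every perimeter $L=\partial K\subset\R^d$ with $\eps(K)\le\eps_0$,
$$E(L)\ge E_d+\frac{\eps(K)^2}{2d}.$$
\end{theorem}

The infimum defining $\eps=\eps(K)$ is attained, since $\int\sqrt{g_\cE}\to0$ when $\cE$ degenerates. After a linear map we may assume that it is attained at $B$ and that $|K|=|B|$. Then $g=\rho^d$ and $\eps=\|\sqrt g-1\|_2$. For traceless symmetric $H$, the function $s\mapsto\int\sqrt{g(\theta)}\,|e^{sH}\theta|^{-d/2}$ has a maximum at $s=0$. Differentiating gives $\Pi_2\sqrt g=0$. Also $\int\sqrt g=1-\eps^2/2$, so
\begin{equation}\label{lowmodes}
\|(\Pi_0+\Pi_2)(\sqrt g-1)\|_2=\eps^2/2 .
\end{equation}
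We keep this position throughout the section, and we write $\ell=\log g$.

\subsection{Tails}

Smallness of $\eps$ gives no pointwise bound on $g$ that is uniform in $d$. The next lemma uses convexity to show that the extreme values of $g$ contribute little.

\begin{lemma}[Tail lemma]\label{tails}
Suppose $\eps\le1/4$. Then:
\begin{itemize}
\item[(a)] $\int_{\{\ell>T\}}g\ell\le C\eps^2/T$ for all $T\ge15$;
\item[(b)] $\int_{\{N>2\}}N^2\le C\eps^2$;
\item[(c)] $\int g|\ell|\le C$, and $\int g(\theta)\ip\theta\e^2\le C/d$ for every unit vector $\e$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $P(x)=\frac d4(|x|^2-1)$, and let $\nu$ be the uniform probability measure on $K$. We claim that
\begin{equation}\label{needle}
\nu(P>s)\;\nu(|P|\le1)^8\le Cs^{-2}\,\nu(P>1)\qquad(s\ge7).
\end{equation}
This is a one-sided variant of the distributional inequalities for polynomials in \cite{cw,nsv}, and like them it follows from localization. The theorem of Kannan, Lov\'asz, and Simonovits \cite[Theorem 2.7]{kls} says the following. Let $F_1,\dots,F_4$ be nonnegative continuous functions and $\alpha,\beta>0$. If
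$$\Bigl(\int F_1\,d\nu\Bigr)^\alpha\Bigl(\int F_2\,d\nu\Bigr)^\beta\le\Bigl(\int F_3\,d\nu\Bigr)^\alpha\Bigl(\int F_4\,d\nu\Bigr)^\beta$$
holds for every measure $\nu$ with exponential density on a line segment, then it holds for every $\nu$ with a compactly supported log-concave density. We take $F_4=1$, and approximate the indicators on the left of \eqref{needle} from below and the one on the right from above. So it suffices to prove \eqref{needle} for a probability measure $\nu$ with density proportional to $e^{-\gamma x}$ on a segment $I$.

Choose the coordinate on the line so that $\gamma\ge0$ and $P=ax^2+m$ with $a>0$. We may assume the left side of \eqref{needle} is nonzero. Put $x(y)=\sqrt{(y-m)_+/a}$ and $\delta=x(1)-x(-1)$, so that $\{|P|\le1\}$ has length $2\delta$. For $\lambda\ge1$, expanding the square gives $P(x(-1)+\lambda\delta)\le2\lambda^2-1$. Therefore
$$x(s)-x(1)\ge\kappa\delta,\qquad\hbox{where}\quad\kappa=\sqrt{(s+1)/2}-1\ge\max(1,\sqrt s/3).$$
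Since $I$ meets both $\{P>s\}$ and $\{|P|\le1\}$, its length is at least $\kappa\delta$. So the density of $\nu$ is at most $\gamma+1/(\kappa\delta)$.

If $\gamma\delta\le\kappa^{-1/2}$, then $\nu(|P|\le1)\le4\kappa^{-1/2}$, and \eqref{needle} follows. Otherwise, translation shows that
$$\nu(x>z+\kappa\delta)\le e^{-\sqrt\kappa}\,\nu(x>z)\qquad\hbox{for all }z\in I.$$
If $-x(s)\in I$, take $z=-x(s)$ to get $\nu(|P|\le1)\le e^{-\sqrt\kappa}$. If not, then $I$ lies to the right of $-x(s)$ and contains $x(1)$. Take $z=x(1)$ to get $\nu(P>s)\le e^{-\sqrt\kappa}\nu(P>1)$. This proves \eqref{needle}.

Now return to the uniform measure on $K$, for which $\nu(|x|^d>y)=\int(g-y)_+$. If $P>1$ then $|x|^d>3$, and $(g-3)_+\le2(\sqrt g-1)^2$. So $\nu(P>1)\le2\eps^2$. If $P<-1$ then $|x|^d<e^{-2}$, so $\nu(P<-1)\le e^{-2}$. Thus $\nu(|P|\le1)\ge1/2$. Since $P\ge\frac12\log|x|^d$, \eqref{needle} gives for $y\ge15$
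$$\int_{\{\ell>y\}}g\le2\int(g-e^{y-1})_+\le2\,\nu\Bigl(P>\frac{y-1}2\Bigr)\le\frac{C\eps^2}{y^2}.$$
Integrating this tail bound gives (a).

(b) If $N>2$ then $\sqrt g<1/4$, so $\delta:=\sigma(N>2)\le\frac{16}9\eps^2\le\frac19$. Borell's lemma \cite{borell} says that if $\nu$ is a log-concave probability measure and $\Omega$ is a symmetric convex set with $\nu(\Omega)=a>0$, then
$$\nu(\R^d\setminus s\Omega)\le a\Bigl(\frac{1-a}a\Bigr)^{(s+1)/2}\qquad(s\ge1).$$
Take $\nu$ uniform on $B$ and $\Omega=2K$, so that $1-a\le\delta$. Then
$$\sigma(N>4s)\le2\nu(N>2s)\le2(2\delta)^{(s+1)/2}\le8\delta\,2^{-s},$$
and (b) follows by integration.

(c) The first bound follows from (a) and $g\ell\ge-1$. For the second, Jensen's inequality gives
$$\frac d4\int g\ip\theta\e^2\le\int g\ell+\log\int e^{d\ip\theta\e^2/4}.$$
The last integral is at most $\sqrt2$, because the even moments of $\sqrt d\,\ip\theta\e$ are at most those of a standard Gaussian.
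\end{proof}

\subsection{The expansion}

\begin{proof}[Proof of Theorem~\ref{local}]
Assume $\eps\le1/4$ and fix a large $T\ge15$. We write $C_T$ for constants depending only on $T$, and $o(1)$ for quantities that tend to $0$ with $\eps$ when $T$ is fixed, uniformly in $d$ and $K$. Call a term {\em negligible} if its absolute value is at most $(C/T+o(1))\eps^2$. The symbols $\approx$ and $\gtrsim$ will mean $=$ and $\ge$ up to negligible terms. We will show that
\begin{equation}\label{goal}
d\,(E(L)-E_d)\gtrsim\tfrac23\eps^2 .
\end{equation}
Choosing $T$ large and then $\eps_0$ small gives the theorem.

\medskip
\noindent{\em Truncation.} Let $Z=\{|g-1|>1/T\}$, so that $\sigma(Z)\le9T^2\eps^2$. Put
$$u=2(\sqrt g-1)\one_{Z^c},\qquad z^2=\int_Z(\sqrt g-1)^2 .$$
Then $\eps^2=\frac14\|u\|_2^2+z^2$ and $|u|\le2/T$. Split $g=\tilde g+g^*$, where $g^*=g\one_{\{\ell>T\}}$. By the tail lemma, $\int g^*$ and $\int g^*\ell$ are negligible. Define the even functions
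$$f=\tilde g-1,\qquad k=\tilde g\,\ell,\qquad \psi=d\,\tilde g\,(\rho-1),\qquad h=\min\bigl(\max(\ell,-1),2T\bigr).$$
All four are bounded by $C_T$, and off $Z$ each differs from $u$ by at most $Cu^2$. (For $\psi$, use $\ell\le d(\rho-1)\le g-1$.) So each has the form $u+a+b$, where
\begin{equation}\label{ab}
\|a\|_2\le C\eps/T,\qquad \|b\|_2\le C_T\eps,\qquad b\hbox{ is supported on }Z.
\end{equation}
By part (b) of the tail lemma, $N-1=g^{-1/d}-1$ has the form $-u/d+a+b$, with $a,b$ as in \eqref{ab}.

When two of these five functions are paired through $\cT$, $\cT'$, or $\cR$, the parts $a$ and $b$ contribute negligibly. For a term containing some $b$, move the operator onto that $b$ and use Lemma~\ref{small}. For the other terms containing some $a$, use that the operators have norm at most $2$.

Put $D=d\,\bigl(N(\rho_1\theta_1+\rho_2\theta_2)-2t\bigr)$. Since $\int g=1$ and $\EE[2t\mid\theta_i]=E_d$, Lemma~\ref{identities} gives
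\begin{equation}\label{split}
d\,(E(L)-E_d)=\EE[g_1g_2D]-\ip{\cR(g-1)}{g-1}.
\end{equation}
By part (c) of the tail lemma and $0\le r(s)\le s^2/2$, the function $\cR(g-1+f)$ is bounded by $C$. Hence
\begin{equation}\label{angle}
\ip{\cR(g-1)}{g-1}=\ip{\cR f}f+\ip{\cR(g-1+f)}{g^*}\approx\ip{\cR u}u .
\end{equation}

\medskip
\noindent{\em Pairs with $\max(\ell_1,\ell_2)>T$.} If $\rho_1\ge\rho_2$, the triangle inequality gives
$$N(\rho_1\theta_1+\rho_2\theta_2)\ge2t\,\frac{\rho_2}{\rho_3}-1+\frac{\rho_2}{\rho_1}.$$
Using $\rho_i/\rho_j\ge1+(\ell_i-\ell_j)/d$ and symmetry, we see that always $D\ge-3(|\ell_1|+|\ell_2|)-2(\ell_3)_+$. The inequality $\log x\le x$, applied to $x=g_3/(g_1g_2)$ when $\ell_3>T$, gives
$$g_1g_2(\ell_3)_+\le g_1g_2\bigl(T+|\ell_1|+|\ell_2|\bigr)+g_3^* .$$
For the pairs under consideration $T\le|\ell_1|+|\ell_2|$. So their contribution to $\EE[g_1g_2D]$ is at least
$$-14\Bigl(\int g^*\ell+\int g^*\int g|\ell|\Bigr)-2\int g^*,$$
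which is negligible. Thus $\EE[g_1g_2D]\gtrsim\EE[\tilde g_1\tilde g_2D]$.

\medskip
\noindent{\em The remaining pairs.} By \eqref{support},
$$N(\rho_1\theta_1+\rho_2\theta_2)\ge t\,\frac{\rho_1+\rho_2}{\rho_3}+(\rho_1-\rho_2)J .$$
Also $(\rho_1+\rho_2)/\rho_3\ge2\sqrt{\rho_1\rho_2}/\rho_3\ge2+(\ell_1+\ell_2-2\ell_3)/d$. Therefore
$$D\ge t(\ell_1+\ell_2-2\ell_3)+d(\rho_1-\rho_2)J .$$
We multiply by $\tilde g_1\tilde g_2\le e^{2T}$ and take expectations. Replacing $\ell_3$ by $h_3$ costs at most $2e^{2T}\int_{\{\ell>2T\}}\ell\le2\int g^*\ell$, which is negligible. Exchanging $\theta_1$ and $\theta_2$ fixes $t$ and $\theta_3$ and reverses the sign of $J$. So
\begin{equation}\label{threeterms}
\EE[\tilde g_1\tilde g_2D]\gtrsim2\EE[tk_1(1+f_2)]-2\EE[t(1+f_1)(1+f_2)h_3]+2\EE[\psi_1(1+f_2)J].
\end{equation}

Two terms here are of third order. Since $\theta_1$ and $\theta_2$ are independent,
$$|\EE[tf_1f_2h_3]|\le\|f\|_2^2\|h\|_2\le C_T\eps^3 .$$
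Next, $\EE[f_1f_2J]=0$ by antisymmetry, and $|J|\le\frac12(N_1+N_2)\le(1+N_1)(1+N_2)$ by \eqref{support}. Hence
$$|\EE[\psi_1f_2J]|=|\EE[(\psi_1-f_1)f_2J]|\le\int|\psi-f|(1+N)\cdot\int|f|(1+N)\le C_T\eps^2\cdot C_T\eps .$$
In the last step we used that $|\psi-f|\le Cu^2$ off $Z$, and that $\int_Z(1+N)\le C_T\eps^2$ by the tail lemma.

Lemma~\ref{identities} evaluates all the other terms of \eqref{threeterms}. Since $|\int k\int f|\le C_T\eps\int g^*$ is negligible, we obtain
\begin{align}
\EE[g_1g_2D]&\gtrsim E_d\int(k-h)-\frac1d\ip{\cR k}f-2E_d\ip{\cT f}h+E_d\ip{\cT'\psi}{N-1}\notag\\
&\approx E_d\int(g\ell-h)-\frac1d\ip{\cR u}u-2E_d\ip{\cT u}u-\frac{E_d}d\ip{\cT'u}u .\label{quadratic}
\end{align}

\medskip
\noindent{\em Conclusion.} Where $\ell\ge-1$, we have $g\ell-h\ge(g-1)\log g\ge4(\sqrt g-1)^2$. Where $\ell<-1$, which happens only in $Z$, we have $g\ell-h\ge1-1/e\ge\frac12(\sqrt g-1)^2$. Hence $\int(g\ell-h)\ge\|u\|_2^2+z^2/2$. Combining this with \eqref{split}, \eqref{angle}, and \eqref{quadratic} gives
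$$d\,(E(L)-E_d)\gtrsim\sum_{n\ {\rm even}}q_n\|\Pi_nu\|_2^2+\frac{E_d}2z^2,$$
with $q_n$ given by the formula in Lemma~\ref{bounds}. By \eqref{lowmodes} and Lemma~\ref{small}, $\|(\Pi_0+\Pi_2)u\|_2=o(1)\eps$, and $q_0,q_2$ are bounded. So Lemma~\ref{bounds} gives
$$d\,(E(L)-E_d)\gtrsim\tfrac5{12}\|u\|_2^2+\tfrac23z^2\ge\tfrac23\eps^2 .$$
This is \eqref{goal}.
\end{proof}

%%%%%%%%%%%%%%%%
\section{Sprawl in high dimensions}\label{high}

It remains to treat the bodies with $\eps(K)>\eps_0$. For these we compare the perimeter with the solid body. Let $U,V$ be independent and uniform in $K$, and put
$$\hat E(K)=\EE N(U+V),\qquad \bar E(K)=\frac{d+1}d\,\hat E(K),\qquad w(K)=\max_{\xi\in K^\circ}\EE|\ip\xi V|\le1 .$$
We will see that $\bar E(K)$ exceeds $E_d$ by a definite multiple of $1/d$, and that passing from $\bar E(K)$ to $E(L)$ loses at most $w(K)/d$. When $w(K)$ is not small, a separate argument supplies a larger gain.

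\subsection{The perimeter and the body}

\begin{proposition}[Comparison]\label{compare}
For every perimeter $L=\partial K$,
$$E(L)\le\bar E(K)\le E(L)+\frac{w(K)}d,\qquad\qquad \bar E(K)\le\frac{2d\,E(L)+2}{2d+1}.$$
\end{proposition}

\begin{proof}
Write $U=aX$ and $V=bY$, where $a,b,X,Y$ are independent, $X,Y$ have law $\mu_L$, and $a,b$ have density $d\,s^{d-1}$ on $[0,1]$. Since $\EE a=d/(d+1)$, Jensen's inequality in $a,b$ gives $E(L)\le\bar E(K)$. The triangle inequality gives $N(U+V)\le\min(a,b)N(X+Y)+|a-b|$. The last assertion follows, because
$$\EE\min(a,b)=\frac{2d^2}{(d+1)(2d+1)},\qquad \EE|a-b|=\frac{2d}{(d+1)(2d+1)}.$$

For the remaining inequality we may assume, by continuity, that $N$ is smooth away from the origin. Then $\nabla N$ is bounded and $\nabla^2N(x)=O(1/|x|)$, so the divergence theorem applies to the fields used below. It reads
\begin{equation}\label{divergence}
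d\,\EE\ip{\Phi(X)}{\nabla N(X)}=\EE\dv\Phi(U).
\end{equation}
For $\Phi(x)=\varphi(x)x$ this is $\EE\varphi(X)=\EE[\varphi(U)+\frac1d\ip{\nabla\varphi(U)}U]$. Apply it to $N(x+y)$ in each variable in turn. Since $\nabla^2N(x)\,x=0$, we find
$$E(L)=\bar E(K)+\frac1{d^2}\,\EE\ip{\nabla^2N(U+V)\,U}V=\bar E(K)-\frac1{d^2}\,\EE\ip{\nabla^2N(U+V)\,V}V .$$
Now fix $V$ and apply \eqref{divergence} to $\Phi(x)=\ip{\nabla N(x+V)}V\,V$. As $\nabla N$ takes values in $K^\circ$,
$$\EE\ip{\nabla^2N(U+V)\,V}V=d\,\EE\bigl[\ip{\nabla N(X+V)}V\ip{\nabla N(X)}V\bigr]\le d\,\EE|\ip{\nabla N(X)}V|\le d\,w(K),$$
which completes the proof.
\end{proof}

\subsection{Symmetrization}

Riesz's rearrangement inequality \cite[Theorem 3.7]{ll} says that the measure of $\{(x,y)\in A_1\times A_2:x+y\in A_3\}$ does not decrease when the sets $A_i$ are replaced by centered balls of the same volumes. As in \cite{abv,gm}, it follows that $N(U+V)$ stochastically dominates the corresponding variable for $B$. More generally, let $N'$ be a positively homogeneous Borel function lying between two positive multiples of $N$. Taking $A_3=\{N'\le s\}$ and integrating in $s$ gives
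\begin{equation}\label{riesz}
\EE N'(U+V)\ge\Bigl(\frac{|K|}{|\{N'\le1\}|}\Bigr)^{1/d}\hat E(B).
\end{equation}

The next lemma symmetrizes $K$ continuously and stops when it reaches the neighborhood covered by the local theorem. This device is due to Christ \cite{christ}, and it was used with constants tracked in the dimension in \cite{deffl}.

\begin{lemma}[Far from the sphere]\label{far}
If $d\ge4$ and $\eps(K)\ge\eps_0$, then $\bar E(K)\ge E_d+\eps_0^2/(2d)$.
\end{lemma}

\begin{proof}
Fix a direction, and write $K=\{(y,z):|z-m(y)|\le l(y)\}$, where $y$ ranges over the projection of $K$ along that direction. For $0\le s\le1$, let $K_s=\{(y,z):|z-sm(y)|\le l(y)\}$. These are symmetric convex bodies of equal volume. They vary continuously in symmetric difference, from the Steiner symmetral $K_0$ to $K_1=K$.

Fix $\lambda>0$ and $y_1,y_2$ such that $y_1$, $y_2$, and $(y_1+y_2)/\lambda$ lie in the projection. Consider the pairs $(z_1,z_2)$ for which both points $(y_i,z_i)$ lie in $K_s$ and their sum lies in $\lambda K_s$. The area of this set is the convolution of the indicators of three centered intervals, which do not depend on $s$, evaluated at
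$$s\bigl(m(y_1)+m(y_2)-\lambda\,m((y_1+y_2)/\lambda)\bigr).$$
The convolution is even and nonincreasing on $[0,\infty)$. Integrating in $y_1,y_2,\lambda$ shows that $\hat E(K_s)\le\hat E(K)$.

Finitely many Steiner symmetrizations bring $K$ arbitrarily close to a ball \cite{schneider}. By \eqref{asym}, $\eps$ is continuous along the concatenated paths. So some body $K'$ on them has $\eps(K')=\eps_0$. By Proposition~\ref{compare} and Theorem~\ref{local}, $\bar E(K)\ge\bar E(K')\ge E(\partial K')\ge E_d+\eps_0^2/(2d)$.
\end{proof}

\subsection{Wide marginals}

If $w(K)$ is not small and $\hat E(K)$ is nearly minimal, then $U+V$ often points into a cone that holds almost none of the volume of $K$. We can lower the norm on that cone at little cost in \eqref{riesz}.

\begin{lemma}[Wide marginals]\label{wide}
For every $w_0>0$ there is $d_1$ such that $\hat E(K)\ge\hat E(B)+2/d$ whenever $d\ge d_1$ and $w(K)\ge w_0$.
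\end{lemma}

\begin{proof}
Suppose not. Then there is a sequence of bodies $K$, with $d\to\infty$, and of vectors $\xi\in K^\circ$, such that $\EE|\ip\xi U|\ge w_0$ and $\hat E(K)<\hat E(B)+2/d$. All limits below are along this sequence.

For the Euclidean ball, $|U+V|\to\sqrt2$ in probability, so $\hat E(B)\to\sqrt2$. Stochastic domination and the upper bound on $\hat E(K)$ then force $N(U+V)\to\sqrt2$ in probability. After passing to a subsequence, $\ip\xi U$ converges in law to a symmetric random variable $W$ with values in $[-1,1]$ and $\EE|W|\ge w_0$. Let $b>0$ be the largest point of the support of $W$, and put
$$p=\PP(W>0.9b)^2>0,\qquad \cC=\{x:\ip\xi x>1.2\,b\,N(x)\}.$$
We have
$$\PP(U\in\cC)\le\PP(N(U)<0.9)+\PP(\ip\xi U\ge1.08b)\to0 .$$
On the other hand, $U+V\in\cC$ whenever $\ip\xi U$ and $\ip\xi V$ exceed $0.9b$ and $1\le N(U+V)\le1.5$. Therefore $\liminf\EE[(N\one_\cC)(U+V)]\ge p$.

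Let $N'=\bigl(1-\frac3{pd}\one_\cC\bigr)N$. Then
$$\frac{|\{N'\le1\}|}{|K|}=1+\Bigl(\bigl(1-\tfrac3{pd}\bigr)^{-d}-1\Bigr)\PP(U\in\cC)\to1 ,$$
so \eqref{riesz} gives $\EE N'(U+V)\ge\hat E(B)-o(1/d)$. Consequently
$$\hat E(K)=\EE N'(U+V)+\frac3{pd}\,\EE[(N\one_\cC)(U+V)]\ge\hat E(B)+\frac{3-o(1)}d,$$
which is a contradiction.
\end{proof}

\subsection{The bottom of the range of sprawls}

\begin{proof}[Proof of Theorem~\ref{main}]
Ellipsoids have sprawl $E_d$ by linear invariance. The cases $d=3,4$ are Theorems~\ref{three} and~\ref{four}. Let $d_0\ge4$ be large enough for Lemma~\ref{wide} with $w_0=\eps_0^2/4$, and let $d\ge d_0$. There are three cases.
\begin{itemize}
\item If $\eps(K)\le\eps_0$, then $E(L)\ge E_d+\eps(K)^2/(2d)$ by Theorem~\ref{local}.
\item If $\eps(K)>\eps_0$ and $w(K)<w_0$, then Proposition~\ref{compare} and Lemma~\ref{far} give
$$E(L)\ge\bar E(K)-\frac{w_0}d\ge E_d+\frac{\eps_0^2}{4d}.$$
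\item If $w(K)\ge w_0$, then Proposition~\ref{compare} and Lemma~\ref{wide} give
$$E(L)\ge\bar E(K)-\frac1d\ge\bar E(B)+\frac1d\ge E_d+\frac1d .$$
\end{itemize}
Since $\eps(K)^2\le2$ and $\cA(L)\le2\eps(K)$, in every case $E(L)\ge E_d+c\,\cA(L)^2/d$ with $c=\eps_0^2/32$. Equality $E(L)=E_d$ forces $\eps(K)=0$. The infimum defining $\eps(K)$ is attained, so $K$ is then an ellipsoid.
\end{proof}

\begin{corollary}[Free abelian groups]
If $d=3$, $d=4$, or $d\ge d_0$, then
$$\inf_SE(\Z^d,S)=\frac{2^{d-1}}{\sqrt\pi}\,\frac{\Gamma(d/2)^2}{\Gamma(d-\frac12)},$$
where $S$ runs over the finite symmetric generating sets. The infimum is not attained.
\end{corollary}

\begin{proof}
The convex hull of $S$ is a polytope, so $E(\Z^d,S)>E_d$ by Theorem~\ref{main}. If $S$ consists of the nonzero lattice points in $RB$, then its convex hull, scaled by $1/R$, tends to $B$ as $R\to\infty$. So $E(\Z^d,S)\to E_d$.
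\end{proof}

In the dimensions that Theorem~\ref{main} leaves open, the comparison with the solid body still limits how far the conjecture could fail.

\begin{corollary}[All dimensions]\label{alldim}
For every $d\ge3$ and every perimeter $L\subset\R^d$,
$$E(L)\ge E_d-\frac{2-E_d}{2d}\ge E_d-\frac1{3d}.$$
\end{corollary}

\begin{proof}
By \eqref{riesz} and Proposition~\ref{compare}, $E_d\le\bar E(B)\le\bar E(K)\le(2d\,E(L)+2)/(2d+1)$.
\end{proof}

\end{document}
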